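\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathfrak{L}}
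\newcommand{\mm}{\mathfrak{m}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Kbar}{\overline{K}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Kummer theory and the Faltings height]{Kummer Theory for Abelian Varieties and the Variation of the Faltings Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety of dimension $g$ over a number field $K$ of degree $d$, and let $\delta$ be the largest change in the Faltings height of $A$ under a $K$-isogeny. We prove that the Galois cohomology obstructing Kummer theory for $A$ is killed by an integer of size at most $\exp(C(1+\delta))$, where $C$ depends only on $g$ and $d$. This comes from a bound of the same shape for the homotheties in the Galois image, which over $\Q$ is optimal for every $A$ up to the value of $C$. We deduce that the weak Bombieri--Lang conjecture implies uniform Kummer theory for all abelian varieties over all number fields.
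\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $K$ be a number field of degree $d$ and let $A/K$ be an abelian variety of dimension $g$. Put $K_M=K(A[M])$ and $K_\infty=K(A_\tors)$. For $\alpha=(\alpha_1,\dots,\alpha_r)\in A(K)^r$ and $N\mid M$, where we allow $M=\infty$, consider the Kummer extension
\[
K_{M,N}=K_M(N^{-1}\alpha_1,\dots,N^{-1}\alpha_r).
\]
Its degree over $K_M$ divides $N^{2gr}$. The theory developed by Bashmakov, Ribet \cite{Rib} and Bertrand shows that the quotient $N^{2gr}/[K_{M,N}:K_M]$ stays bounded as $M$ and $N$ vary, provided that the $\alpha_i$ are independent over $\End_K(A)$.

Lombardo and Tronto \cite{LT1,LT2} discovered that for an indivisible point on an elliptic curve over $\Q$ the bound can be taken to be an absolute constant. Their proof rests on Mazur's isogeny theorem and on the classification of the mod $\ell$ images for elliptic curves over $\Q$. Neither has a known counterpart in higher dimension. This paper addresses the same question for arbitrary $g$ and $K$.

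The central difficulty is to bound $H^1(\Gal(K_\infty/K),A[N])$, which controls how divisible a point can become over $K_\infty$; see \cite[Remark 5.12]{Tro}. The usual tool is the presence of homotheties in the Galois image. For a fixed $A$ these are supplied by theorems of Bogomolov \cite{Bog} and Serre (see \cite{Win}), and explicit versions in several situations can be found in \cite{GM}. We show that the supply of homotheties is governed by the invariant
\[
\delta(A)=\max\bigl\{\,|h(A)-h(B)| : B\text{ is $K$-isogenous to }A\,\bigr\},
\]
where $h$ is the stable Faltings height. The maximum exists by \cite{Fal}. Apart from $\delta(A)$, our bounds involve only $g$ and $d$. They do not involve $h(A)$ itself, the places of bad reduction, or the discriminant of $K$.

\subsection{Main results}
The first two theorems are unconditional.

\begin{thm}\label{thm:main}
There is a constant $C=C(g,d)$ such that for every $A/K$ as above there is a positive integer
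\[
e\leq\exp\bigl(C(1+\delta(A))\bigr)
\]
with the following properties.
\begin{enumerate}[(1)]
\item It kills $H^1(\Gal(K_\infty/K),\mathcal M)$ for every finite Galois subquotient $\mathcal M$ of a power of $A_\tors$.
\item If a non-zero multiple of $y\in A(K_\infty)$ lies in $A(K)$, then $ey\in A(K)+A_\tors$.
\item For all $r,N\geq1$ and all $\alpha\in A(K)^r$ there is a $K$-isogeny $\varphi:B\to A^r$ such that
\[
\deg\varphi=\frac{N^{2gr}}{[K_{\infty,N}:K_\infty]}\qquad\text{and}\qquad e\alpha\in\varphi(B(K)).
\]
\end{enumerate}
\end{thm}

A point that comes from an isogenous variety has small Kummer extensions for trivial reasons (Remark \ref{rem:converse}). Part (3) says that, up to the factor $e$, there is no other reason.

For the second theorem, let $H_{\ell^\infty}\subseteq\GL_{2g}(\Z_\ell)$ be the image of the $\ell$-adic representation of $A$. For an integer $c\geq1$ set
\[
s_\ell(c)=\min\{v_\ell(\lambda^c-1):\lambda\Id\in H_{\ell^\infty}\},\qquad S_c(A)=\prod_\ell\ell^{s_\ell(c)}.
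\]
Thus $S_c(A)$ is small when homotheties are abundant.

\begin{thm}\label{thm:homotheties}
\begin{enumerate}[(1)]
\item For every $c\geq1$ there is $C=C(g,d,c)$ such that
\[
\log S_c(A)\leq C(1+\delta(A)).
\]
\item There are integers $c_0$ and $C$, depending only on $g$, such that if $K=\Q$ and $c_0\mid c$, then
\[
\delta(A)\leq C\log S_c(A).
\]
\end{enumerate}
\end{thm}

So, for abelian varieties of a given dimension over $\Q$, the numbers $S_{c_0}(A)$ and $\exp\delta(A)$ are bounded by polynomials in one another. Part (2) is close to the arguments by which Faltings \cite{Fal} and Raynaud \cite{Ray85} bound the height in an isogeny class. The main work is in part (1), which goes in the opposite direction.

Our last result is the uniform one. We call $\alpha$ \emph{strongly indivisible} if the $\alpha_i$ are linearly independent over $\End_K(A)$ and the quotient of $A(K)$ by $A(K)_\tors+\sum_i\End_K(A)\alpha_i$ is torsion-free. For $r=1$ and $\End_K(A)=\Z$ this is the notion used in \cite{LT1}. By the \emph{weak Bombieri--Lang conjecture} we mean the statement that the rational points of a positive-dimensional variety of general type over a number field are never Zariski dense.

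\begin{thm}\label{thm:uniform}
Assume the weak Bombieri--Lang conjecture. There is a positive integer $C=C(g,d)$ such that
\[
\frac{N^{2gr}}{[K_{M,N}:K_M]}\quad\text{divides}\quad C^{\,r}
\]
for every abelian variety $A$ of dimension $g$ over a number field $K$ of degree $d$, every $r\geq1$, every strongly indivisible $\alpha\in A(K)^r$, and all $N\mid M$.
\end{thm}

There is no restriction on the endomorphisms of $A$. For $g=1$, Turcas \cite{Tur} has deduced Serre's uniformity conjecture from the same hypothesis, and we follow him in counting points on a fixed Siegel modular variety. Proofs of Vojta's conjecture, which implies the hypothesis, have recently been announced by Alp\"oge and by OpenAI; see \cite[\S1.4]{Tur} and \cite{JOP}. We do not rely on these announcements.

We do not prove an unconditional uniform bound. Such a bound in Theorem \ref{thm:main}(1) would already contain the uniform boundedness conjecture for torsion on abelian varieties (Remark \ref{rem:torsion}). Our proofs also give no numerical value for the constants $C$.

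\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes notation and attaches a Lie lattice $\LL$ to the $\ell$-adic image. In Section \ref{sec:local} we prove an integral form of Sen's theorem, uniform in $\ell$, which places the Hodge--Tate projectors in $\LL$ up to a bounded denominator. We also express the variation of the height through these projectors. Section \ref{sec:homotheties} contains the proof of Theorem \ref{thm:homotheties}. There a small value of $\delta(A)$ first gives an element of $\LL$ that is nearly scalar, and a lemma on pairs of idempotents then makes it exactly scalar. In Section \ref{sec:adelic} we treat the entanglement between different primes and prove Theorem \ref{thm:main}. Theorem \ref{thm:uniform} is proved in Section \ref{sec:uniform}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}
Put $n=2g$. A quantity is \emph{bounded}, or $O(1)$, if its absolute value is at most a constant depending only on $g$ and $d$. Such constants never depend on $\ell$.

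We write $G_F$ for the absolute Galois group of a field $F$, and $H_\infty=\Gal(K_\infty/K)\subseteq\prod_\ell\GL_n(\Z_\ell)$. Every variety $K$-isogenous to $A$ is semistable over $K'=K(A[15])$, and the degree $d'=[K':\Q]$ is bounded.

When a prime $\ell$ is fixed we write $T=T_\ell A$ and $H=H_{\ell^\infty}$. We denote by $\Z_\ell[H]\subseteq\End(T)$ the algebra spanned by $H$, and by $\chi$ the cyclotomic character. Let $\OO$ be the ring of integers of $\C_\ell$, with valuation $v$ normalised by $v(\ell)=1$. A subscript $\OO$ denotes extension of scalars. For lattices $\Lambda'\subseteq\Lambda$ of equal rank over $\Z_\ell$ or $\OO$, we let $\len(\Lambda/\Lambda')$ be the sum of the valuations of the elementary divisors.

\subsection{Variation of the height}
Let $\varphi:B\to A$ be a $K$-isogeny, and let $\Lie\varphi$ be the induced map between the Lie algebras of the N\'eron models over $K'$. By \cite[Lemma 5]{Fal},
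\begin{equation}\label{eq:faltings}
h(A)-h(B)=\tfrac12\log\deg\varphi-\tfrac1{d'}\log\#\coker(\Lie\varphi),
\end{equation}
and the absolute value of this difference is at most $\frac12\log\deg\varphi$. Define $\delta_\ell(A)$ like $\delta(A)$, using only isogenies of $\ell$-power degree. An $H$-stable lattice $\Lambda\subseteq T$ corresponds to such an isogeny $A_\Lambda\to A$, and we put
\[
\eta(\Lambda)=\bigl(h(A)-h(A_\Lambda)\bigr)/\log\ell.
\]

\begin{lem}\label{lem:delta}
We have $\delta(A)\leq\sum_\ell\delta_\ell(A)\leq2\delta(A)$. If $\delta_\ell(A)\neq0$, then $\delta_\ell(A)\geq(\log\ell)/2d'$.
\end{lem}
\begin{proof}
Isogenies of degree prime to $\ell$ are \'etale above $\ell$. Hence \eqref{eq:faltings} gives $h(A)-h(B)=\sum_\ell\eta(\varphi(T_\ell B))\log\ell$, where each $\eta$ lies in $\frac1{2d'}\Z$. The lattices can be prescribed independently at any finite set of primes. The middle sum is therefore at most $2\delta(A)$, as one sees by treating positive and negative contributions separately.
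\end{proof}

\subsection{The Lie lattice}
Let $H(2)$ be the subgroup of elements of $H$ congruent to $\Id$ modulo $\ell^2$.

\begin{lem}\label{lem:lattice}
There is a Lie $\Z_\ell$-subalgebra $\LL\subseteq\ell^2\End(T)$, stable under conjugation by $H$, such that:
\begin{enumerate}[(1)]
\item for each $j\geq0$, the set $\exp(\ell^j\LL)$ is an open normal subgroup of $H$ whose index has $\ell$-adic valuation at most $jn^2+O(1)$;
\item $\ell^{a}\log H(2)\subseteq\LL$ for a bounded integer $a$;
\item $(2n)!\,\LL\subseteq\Z_\ell[H]$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $H(2)$ is a closed subgroup of a uniform pro-$\ell$ group of dimension $n^2$, so it is torsion-free of rank at most $n^2$. By \cite[Theorems 3.10 and 4.5]{DDMS} it has a uniform characteristic subgroup $U$ of index $\ell^a$, with $a$ bounded in terms of $n$. Let $\LL=\log U$. The limit formulas of \cite[\S4.3 and \S4.5]{DDMS} show that $\LL$ is closed under sums and brackets. Moreover $\exp(\ell^j\LL)=U^{\ell^j}$ is a characteristic subgroup of $U$ of index at most $\ell^{jn^2}$. This gives (1) and (2).

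For $x\in\ell^2\End(T)$ and $j\geq n$, the Cayley--Hamilton theorem gives $x^j\in\ell^{2(j-n+1)}\Z_\ell[x]$. Hence $(2n)!\,x^j/j\in\Z_\ell[x]$ for all $j\geq1$, and (3) follows from the series for $\log(\Id+x)$.
\end{proof}

We fix such a lattice $\LL$ for every pair $(A/K,\ell)$.

\section{Local properties of the torsion representation}\label{sec:local}

For each of the $d$ embeddings $\sigma:K\to\overline{\Q}_\ell$, choose an extension to $\Kbar$. Let $\theta_\sigma\in\End(T\otimes\C_\ell)$ be the projector onto the summand $\Lie(A)\otimes_\sigma\C_\ell(1)$ of the Hodge--Tate decomposition. It has rank $g$, and it is the Sen operator of the local representation \cite{Sen80}.

\subsection{An integral form of Sen's theorem}
Sen \cite{Sen73} proved that $\theta_\sigma\in\LL\otimes\C_\ell$. We need to control the denominator.

\begin{prop}\label{prop:sen}
There is a bounded integer $m\geq0$ such that $\ell^m\theta_\sigma\in\LL_\OO$ for every $\sigma$.
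\end{prop}

The proof is the Tate--Sen descent \cite{Sen80,BC}, carried out inside the group $\exp(\ell^2\LL_\OO)$. We first check that Tate's estimates \cite[\S3]{Tate67} are uniform in $\ell$.

\begin{lem}\label{lem:tower}
Let $E/\Q_\ell$ be a finite Galois extension such that $v([E:\Q_\ell])$ is bounded. Put $E_j=E(\mu_{\ell^j})$ and let $\widehat E$ be the completion of $E_\infty$. There is a bounded $m\geq2$ such that $\chi$ maps $\Gal(E_\infty/E_m)$ onto $1+\ell^m\Z_\ell$ and the following holds for a topological generator $\gamma$ of this group. There is a $\gamma$-stable decomposition $\widehat E=E_m\oplus X$, the projection to $X$ lowers valuations by at most $1$, and $1-\gamma$ has an inverse on $X$ that lowers valuations by at most $2$.
\end{lem}
\begin{proof}
For a finite Galois extension $F/\Q_\ell$, the different is given in terms of the upper ramification groups by
\begin{equation}\label{eq:different}
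v(\mathfrak d_{F/\Q_\ell})=\int_{-1}^\infty\Bigl(1-\frac1{\#\Gal(F/\Q_\ell)^t}\Bigr)\,dt.
\end{equation}
Since $v(\mathfrak d_{E/\Q_\ell})\leq1+v([E:\Q_\ell])$, there is a bounded integer $u\geq1$ such that $\Gal(E/\Q_\ell)^t$ is trivial for $t>u$. Put $m=2u+2$ and $Q_j=\Q_\ell(\mu_{\ell^j})$. The group $\Gal(E_\infty/\Q_\ell)^m$ fixes $E_m$ and maps onto $\Gal(Q_\infty/Q_m)$. This proves the assertion on $\chi$, and shows that $E_\infty=E_m\otimes_{Q_m}Q_\infty$.

The integrands in \eqref{eq:different} for $E_m$ and $Q_m$ agree when $t>u$, and $\Gal(Q_m/\Q_\ell)^u$ has order $\ell^{m-u}$. Hence $v(\mathfrak d_{E_m/Q_m})\leq(u+1)\ell^{u-m}\leq1$. By trace duality,
\[
\ell\,\OO_{\widehat E}\subseteq\OO_{E_m}\otimes_{\OO_{Q_m}}\OO_{\widehat Q}\subseteq\OO_{\widehat E},
\]
where $\widehat Q$ is the completion of $Q_\infty$.

The ring $\OO_{\widehat Q}$ is the completed direct sum of $\OO_{Q_m}$ and of the $\gamma$-stable modules $X_j=\bigoplus_{0<i<\ell}\OO_{Q_{j-1}}\zeta_{\ell^j}^i$ for $j>m$. A suitable power of $\gamma$ acts on each summand of $X_j$ by a primitive $\ell$-th root of unity. Therefore $1-\gamma$ is injective on $X_j$ and $(1-\gamma)X_j\supseteq\ell X_j$. Take for $X$ the closed $E_m$-span of the $X_j$.
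\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sen}]
For $x\in\LL\otimes\C_\ell$, let $w(x)$ be the least valuation of its coordinates in a basis of $\LL$. Then $w([x,y])\geq w(x)+w(y)$. The term of degree $j$ in the Campbell--Hausdorff series has denominators of valuation at most $(j-1)/(\ell-1)$; see \cite[Chapter II, \S8]{Bou}. It follows that $\mathcal G=\exp(\ell^2\LL_\OO)$ is a group which normalises $\LL_\OO$, and that
\begin{equation}\label{eq:bch}
w\bigl(\log(e^xe^y)-x-y\bigr)\geq w(x)+w(y)-1\qquad\text{if }w(x),w(y)\geq2.
\end{equation}

By Lemma \ref{lem:lattice}(1) there is a Galois extension $E/\Q_\ell$ containing $\sigma(K)$, with $v([E:\Q_\ell])$ bounded, such that $G_E$ acts on $T$ through $\exp(\ell^9\LL)$. Let $G_E$ act on $\mathcal G$ through $\OO$. The representation is then a continuous cocycle $\tau\mapsto U_\tau$ with values in $\mathcal G$. A change of basis by $P\in\mathcal G$ replaces it with $P^{-1}U_\tau\tau(P)$. We write $x_\tau=\log U_\tau$.

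\emph{Step 1: trivialising the cocycle on $J=G_{E_\infty}$.} Suppose that $w(x_\tau)\geq b\geq9$ for all $\tau\in J$. Choose an open normal subgroup $J_1\subseteq J$ on which $w(x_\tau)\geq2b$. By \cite[Proposition 9]{Tate67} there is a $J_1$-invariant element $a$ with $v(a)\geq-1$ and $\sum_\rho\rho(a)=1$, where $\rho$ runs over representatives of $J/J_1$. Put $y=\sum_\rho\rho(a)x_\rho$, so that $w(y)\geq b-1$.

The cocycle relation and \eqref{eq:bch} give $w(\tau y-y+x_\tau)\geq2b-2$ for $\tau\in J$. After changing basis by $e^y$ we therefore have $w(x_\tau)\geq2b-3>b$ on $J$. The process converges. The limiting cocycle is trivial on $J$, so it satisfies $x_\tau\in\LL\otimes\widehat E$, and $w(x_\tau)\geq8$ for all $\tau\in G_E$.

\emph{Step 2: descending to $E_m$.} Take $m$, $\gamma$ and $X$ from Lemma \ref{lem:tower}, and write $x_\gamma=x'+x''$ with $x'\in\LL\otimes E_m$ and $x''\in\LL\otimes X$. Suppose that $w(x_\gamma)\geq7$ and $w(x'')\geq b\geq7$, as is the case at the start. Put $y=(1-\gamma)^{-1}x''$, so that $w(y)\geq b-2$.

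By \eqref{eq:bch}, changing basis by $e^y$ replaces $x_\gamma$ with $x'+z$, where $w(z)\geq(b-2)+5-1=b+2$. The hypotheses now hold with $b+1$ in place of $b$. In the limit we get a change of basis $P\in\mathcal G$ after which $J$ acts trivially and $x_\gamma\in\LL\otimes\OO_{E_m}$. By the definition of the Sen operator,
\[
\theta_\sigma=Px_\gamma P^{-1}/\log\chi(\gamma).
\]
Since $v(\log\chi(\gamma))=m$, this lies in $\ell^{-m}\LL_\OO$.
\end{proof}

\subsection{Heights and Hodge--Tate projectors}
By Proposition \ref{prop:sen} and Lemma \ref{lem:lattice}(3), there is a bounded $m'$ such that $\ell^{m'}\theta_\sigma$ preserves $\Lambda_\OO$ for \emph{every} $H$-stable lattice $\Lambda$.

\begin{prop}\label{prop:height}
For every $H$-stable lattice $\Lambda\subseteq T$ we have
\[
\eta(\Lambda)=\frac12\len(T/\Lambda)-\frac1d\sum_\sigma\len(\theta_\sigma T_\OO/\theta_\sigma\Lambda_\OO)+O(1).
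\]
\end{prop}
\begin{proof}
Fix $\sigma$, and let $\mathcal B$ be the connected $\ell$-divisible group of the semi-abelian model of $A_\Lambda$ over $\OO$. Its Tate module is a direct summand of $\Lambda$. By a theorem of Fargues (\cite[Th\'eor\`eme II.1.1]{Far}; see also \cite[\S1]{PS}), the Hodge--Tate map $T_\ell(\mathcal B^\vee)\otimes\OO\to\omega_{\mathcal B}$ has cokernel killed by $\ell^2$. Its transpose embeds $\Lie(\mathcal B)(1)$ in $\Lambda_\OO\cap\operatorname{im}\theta_\sigma$, again with cokernel killed by $\ell^2$.

The quotient of $\theta_\sigma\Lambda_\OO$ by $\Lambda_\OO\cap\operatorname{im}\theta_\sigma$ is killed by $\ell^{m'}$. The same statements hold for $T$, and the embeddings commute with isogenies. So the cokernel of $\Lie\varphi\otimes\OO$ at $\sigma$, for the isogeny $\varphi:A_\Lambda\to A$, has length $\len(\theta_\sigma T_\OO/\theta_\sigma\Lambda_\OO)+O(1)$. Now apply \eqref{eq:faltings}.
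\end{proof}

\subsection{Tame inertia}
For large $\ell$ we need an exact formula. The following is the computation used in \cite{Fal,Ray85}.

\begin{prop}\label{prop:tame}
Let $\ell>d'+1$ and $a\in\F_\ell^\times$. There is $\gamma\in G_K$ such that $\gamma^{\ell-1}$ is trivial in $G_K^{\mathrm{ab}}$, $\chi(\gamma)\equiv a^{d'}\pmod\ell$, and the following holds. If $B$ is $K$-isogenous to $A$ and $W\subseteq B[\ell]$ is Galois-stable, then there is an integer $0\leq s\leq d'\dim W$ with
\[
\det(\gamma\mid W)=a^s,\qquad h(B/W)-h(B)=\Bigl(\frac{\dim W}2-\frac s{d'}\Bigr)\log\ell.
\]
\end{prop}
\begin{proof}
Let $\mathfrak p\mid\ell$ be a prime of $K'$ with residue degree $f_{\mathfrak p}$, and let $\tau_{\mathfrak p}$ be the fundamental character of level one of its inertia group. Normalise the local reciprocity map so that it sends the Teichm\"uller lift of $a$ to an element on which $\tau_{\mathfrak p}$ equals $a^{f_{\mathfrak p}}$. Let $\gamma\in G_{K'}$ lift the product of these elements in $G_{K'}^{\mathrm{ab}}$. The first two properties are clear.

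Let $n_{\mathfrak p}$ be the length at $\mathfrak p$ of the cokernel of the map on Lie algebras induced by $B\to B/W$. The finite part of $W$ at $\mathfrak p$ extends to a finite flat group scheme whose module of invariant differentials has length $n_{\mathfrak p}$. The quotient of $W$ by its finite part is unramified. As the ramification index is less than $\ell-1$, Raynaud's theorem \cite[Th\'eor\`eme 4.1.1]{Ray74} says that inertia acts on $\det W$ by $\tau_{\mathfrak p}^{n_{\mathfrak p}}$. Take $s=\sum_{\mathfrak p}f_{\mathfrak p}n_{\mathfrak p}$ and use \eqref{eq:faltings}.
\end{proof}

\section{Homotheties}\label{sec:homotheties}

\subsection{Large primes}

\begin{lem}\label{lem:central}
Let $\ell\geq5$, and let $G\subseteq\GL_n(\overline{\F}_\ell)$ be a finite group acting semisimply. There is an integer $b\geq1$, bounded in terms of $n$, such that for every $\gamma\in G$ some central element $z\in G$ satisfies $\psi(z)=\psi(\gamma)^b$ for all characters $\psi:G\to\overline{\F}_\ell^\times$.
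\end{lem}
\begin{proof}
The group $G$ has no non-trivial normal $\ell$-subgroup. By Larsen and Pink \cite[Theorem 0.2]{LP} it has normal subgroups $G_2\subseteq G_1$ such that $[G:G_1]$ is bounded, $G_2$ is abelian of order prime to $\ell$, and $G_1/G_2$ is a product of non-abelian simple groups.

Let $G_0$ be the centraliser of $G_2$ in $G_1$. It is normal in $G$, and its index in $G_1$ is at most $n!$ because $G_1$ permutes the eigenspaces of $G_2$. The quotient $G_0/G_2$ is perfect, so $G_0^{\mathrm{ab}}=G_2/(G_2\cap[G_0,G_0])$. Taking determinants on the eigenspaces of $G_2$ shows that $n!$ kills $G_2\cap[G_0,G_0]$.

Let $z_0\in G_2$ lift the transfer of $\gamma$ to $G_0^{\mathrm{ab}}$. The transfer is invariant under conjugation by $G$, so $z=z_0^{n!}$ is central. We can take $b=n!\,[G:G_0]$.
\end{proof}

\begin{prop}\label{prop:large}
If $\ell>d'+3$ and $\delta_\ell(A)=0$, then $H$ contains a subgroup of bounded index of $\mu_{\ell-1}\cdot\Id$.
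\end{prop}
\begin{proof}
Let $a$ generate $\F_\ell^\times$ and let $\gamma$ be as in Proposition \ref{prop:tame}. Since $\delta_\ell(A)=0$, we have $\det(\gamma\mid Y)^2=a^{d'\dim Y}$ for every stable subspace $Y$ of $A[\ell]$, and hence for every composition factor $Y$.

Let $Y'$ be an irreducible constituent of $Y\otimes\overline{\F}_\ell$. Then $\det(\gamma\mid Y')$ is an $(\ell-1)$-th root of unity, so it is the same for all conjugates of $Y'$. Thus $\det(\gamma\mid Y)=\det(\gamma\mid Y')^{\dim Y/\dim Y'}$.

Apply Lemma \ref{lem:central} to the image of $H$ on the semisimplification of $A[\ell]$. The element $z$ acts on $Y'$ by a scalar $\xi$ with $\xi^{2\dim Y}=a^{bd'\dim Y}$. Hence $z^{2\cdot n!}$ is the scalar $a^{bd'n!}$ on the whole semisimplification. If $x\in H$ lifts $z^{2\cdot n!}$, then $x^{\ell^j}$ converges to the Teichm\"uller lift of this scalar.
\end{proof}

\subsection{Idempotents in Lie algebras}
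A Lie algebra is not closed under polynomials, so idempotents cannot in general be lifted inside it. The next lemma is a substitute.

\begin{lem}\label{lem:idempotents}
Let $R\supseteq\Q$ be a valuation ring with algebraically closed fraction field and maximal ideal $\mm$. Let $\mathfrak g\subseteq\Mat_n(R)$ be a Lie $R$-subalgebra, and let $p_1,\dots,p_j\in\mathfrak g$ be idempotents that commute modulo $\mm$. Then $\mathfrak g$ contains commuting idempotents with the same reductions modulo $\mm$.
\end{lem}
\begin{proof}
Let $p,q\in\mathfrak g$ be idempotents that commute modulo $\mm$. We construct an idempotent $\tilde q\in\mathfrak g\cap R\langle p,q\rangle$ that commutes with $p$ and is congruent to $q$. Anything that commutes with $p$ and $q$ also commutes with $\tilde q$, so the lemma follows by induction.

Put $p'=1-p$. The element $u=(p-q)^2$ commutes with $p$ and $q$. The components of $q$ in the three eigenspaces of $\operatorname{ad}p$ lie in $\mathfrak g$, and they are
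\[
q_0=(1-u)p+up',\qquad q_+=pqp',\qquad q_-=p'qp.
\]
One computes
\[
[q_0,q_+]=(1-2u)q_+,\qquad[q_+,q_-]=u(1-u)(p-p').
\]
The first identity, applied repeatedly, gives $R[u]q_+\subseteq\mathfrak g$. The second then gives
\begin{equation}\label{eq:ideal}
R[u]\,u(1-u)(p-p')\subseteq\mathfrak g.
\end{equation}

Modulo $\mm$ the matrix $u$ is idempotent. So its characteristic polynomial is a product $P_0P_1$ of monic polynomials that reduce to powers of $X$ and of $X-1$. Choose $Q\in R[X]$ with $Q\equiv0\pmod{XP_0}$ and $Q\equiv1\pmod{(X-1)P_1}$. Then $\varepsilon=Q(u)$ is idempotent, and $u-\varepsilon\in u(1-u)R[u]$. By \eqref{eq:ideal}, the idempotent
\[
\tilde q=(1-\varepsilon)p+\varepsilon p'=q_0+(u-\varepsilon)(p-p')
\]
lies in $\mathfrak g$. It commutes with $p$, and $\tilde q\equiv q_0\equiv q\pmod\mm$.
\end{proof}

\subsection{Passing to a limit}\label{sec:limit}
Consider a sequence of pairs $(A_i/K_i,\ell_i)$ with $g$ and $d$ fixed, together with real numbers $t_i\geq1$. The primes $\ell_i$ may vary. Fix a basis of each Tate module $T_i$, and a non-principal ultrafilter on the indices. All products and limits below are taken along this ultrafilter, and statements about the $i$-th term are meant for a set of $i$ belonging to it.

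In the algebraically closed field $\prod\C_{\ell_i}$, let $R$ be the valuation ring of elements $(x_i)$ such that $v(x_i)\geq-at_i$ for some constant $a$. Its maximal ideal $\mm$ is defined by $v(x_i)/t_i\to+\infty$. The ring $R$ contains $\Q$, so $k=R/\mm$ is algebraically closed of characteristic $0$. Put $R_0=R\cap\prod\Q_{\ell_i}$, and let $k_0\subseteq k$ be its residue field. Let
\[
\HH=\prod H_i\subseteq\GL_n(R_0),\qquad\Sigma=\prod G_{\Q_{\ell_i}}.
\]
The group $\Sigma$ acts on $R$ and on $k$.

Let $\mathfrak g$ be the set of $(x_i)$ such that $\ell_i^{\lceil at_i\rceil}x_i\in(\LL_i)_\OO$ for some constant $a$. It is a Lie $R$-subalgebra of $\Mat_n(R)$, stable under $\HH$ and $\Sigma$. By Proposition \ref{prop:sen}, the Hodge--Tate projectors give idempotents $\theta_1,\dots,\theta_d\in\mathfrak g$. Each $\Z_{\ell_i}[H_i]$ is spanned by $n^2$ elements of $H_i$, so Lemma \ref{lem:lattice}(3) shows that $\mathfrak g\subseteq R[\HH]$.

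\begin{lem}\label{lem:galois}
The group $\Sigma$ induces every automorphism of every finite Galois extension of $k_0$ inside $k$.
\end{lem}
\begin{proof}
Lift the minimal polynomial of a primitive element to a monic $P=(P_i)\in R_0[X]$. Since $R_0$ is integrally closed, $P$ is irreducible over $\prod\Q_{\ell_i}$, so $P_i$ is irreducible over $\Q_{\ell_i}$. Hence $\Sigma$ is transitive on the roots of $P$, and on their reductions.
\end{proof}

\begin{lem}\label{lem:slope}
Let $W_i\subseteq T_i$ be direct summands of rank $w$, and let $W\subseteq k_0^n$ be the subspace they define. Suppose that $\Lambda_i=W_i+\ell_i^{b_i}T_i$ is $H_i$-stable and that $b_i/t_i\to\infty$. Then $W$ is $\HH$-stable, and
\[
\lim\frac{\eta(\Lambda_i)}{b_i}=\frac1d\sum_{j=1}^d\tr(\theta_j\mid W\otimes k)-\frac w2.
\]
Every $\HH$-stable subspace of $k_0^n$ arises in this way.
\end{lem}
\begin{proof}
Stability is clear, and $W\otimes k$ is then stable under $\mathfrak g$. Let $\theta$ be one of the $\theta_j$, put $\theta'=1-\theta$, and let $\rho$ be the rank of $\theta$ on $W\otimes k$. We drop the index $i$ from $\ell$, $b$, $t$, $T$ and $\Lambda$.

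The restriction of $\theta$ to $W_i$ has a $\rho\times\rho$ minor of valuation $O(t)$. Likewise $\theta'$ has such a minor of size $w-\rho$. As $\theta\Lambda_\OO=\theta(W_i)_\OO+\ell^b\theta T_\OO$, and similarly for $\theta'$, we obtain
\begin{align*}
\len(\theta T_\OO/\theta\Lambda_\OO)&\leq(g-\rho)b+O(t),\\
\len(\theta'T_\OO/\theta'\Lambda_\OO)&\leq(g-w+\rho)b+O(t).
\end{align*}
Since $\ell^{m'}\theta$ preserves both $T_\OO$ and $\Lambda_\OO$, the two lengths add up to $\len(T/\Lambda)+O(1)=(2g-w)b+O(1)$. So both inequalities are equalities. The formula now follows from Proposition \ref{prop:height}.

Conversely, let $W\subseteq k_0^n$ be $\HH$-stable. Lift it to a subspace of $(\prod\Q_{\ell_i})^n$, and intersect with the $T_i$ to get direct summands $W_i$. Suppose that $W_i$ is not $H_i$-stable modulo $\ell_i^{\lceil at_i\rceil}$, for some constant $a$. Elements of $H_i$ witnessing this define an element of $\HH$ that does not preserve $W$, which is absurd. So suitable $b_i$ exist.
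\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop:ladic}
There is $C=C(g,d)$ such that, for every $A/K$ and every prime $\ell$, we have $\ell^j\Id\in\LL$ for some integer $j\leq C(1+\delta_\ell(A)/\log\ell)$.
\end{prop}
\begin{proof}
Suppose not. Choose a counterexample $(A_i/K_i,\ell_i)$ for each $C=i$, put $t_i=1+\delta_{\ell_i}(A_i)/\log\ell_i$, and form the objects of \S\ref{sec:limit}. Then $\Id\notin\mathfrak g$. We shall prove the opposite.

In the situation of Lemma \ref{lem:slope} we have $|\eta(\Lambda_i)|\leq t_i$, so the limit there is $0$. Hence
\begin{equation}\label{eq:balanced}
\sum_{j=1}^d\tr(\theta_j\mid Y\otimes k)=\frac d2\dim Y
\end{equation}
for every $\HH$-stable subspace $Y$ of $k_0^n$, and so for every composition factor $Y$ of $k_0^n$.

Let $\mathcal E\subseteq\Mat_n(k)$ be the set of reductions of idempotents of $\mathfrak g$. Let $L\subseteq\GL_n(k)$ be the group generated by the tori $\{xp+1-p:x\in k^\times\}$ for $p\in\mathcal E$. It is a closed connected subgroup \cite[Proposition 2.2]{Bor}, and it lies in the $k$-span of $\HH$.

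If $p\in\mathfrak g$ is idempotent, then $\mathfrak g$ is the direct sum of the eigenspaces of $\operatorname{ad}p$. Therefore $xp+1-p$ normalises $\mathfrak g$ for all $x\in R^\times$. It follows that $\mathcal E$ is stable under conjugation by $L$. It is also stable under $\HH$ and $\Sigma$, and in particular $\HH$ normalises $L$.

Fix a maximal torus $D$ of $L$, and let $\mathfrak t$ be the $\Q$-span of $\mathcal E\cap\Lie D$. Let $V_1,\dots,V_s$ be the distinct composition factors of the $\HH$-module $k^n$.

\emph{Claim: for every $p\in\mathcal E$, some element of $\mathfrak t$ acts on each $V_a$ as the scalar $\tr(p\mid V_a)/\dim V_a$.}

After conjugating by $L$ we may assume that $p\in\Lie D$. Let $G\subseteq\GL_n(k)$ be generated by $L$ and the image of $\HH$, and let $\mathcal N$ be the normaliser of $D$ in $G$. The maximal tori of $L$ are conjugate, so $G=L\mathcal N$. The group $\mathcal N$ permutes the finite set $\mathcal E\cap\Lie D$. Let $z\in\mathfrak t$ be the average of the orbit of $p$.

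The image of $L$ on $\bigoplus V_a$ is reductive, because $L$ is normal in $G$. Its Weyl group is induced by $\mathcal N\cap L$, by \cite[Proposition 11.20]{Bor}. So the image of $z$ is Weyl-invariant and therefore central. Thus $z$ commutes on each $V_a$ with $L$ and with $\mathcal N$, and acts as a scalar by Schur's lemma. Its trace on $V_a$ equals that of $p$. This proves the claim.

The group $\Sigma$ permutes the classes of the $V_a$ through a finite quotient. By Lemma \ref{lem:galois} it is transitive on the constituents of $Y\otimes k$, for each composition factor $Y$ of $k_0^n$. These constituents have equal dimensions and multiplicities. Apply the claim to the $\Sigma$-conjugates of the reductions of $\theta_1,\dots,\theta_d$, and average. By \eqref{eq:balanced} we get an element of $\mathfrak t$ that acts as $1/2$ on every $V_a$. Elements of $\mathfrak t$ are diagonalisable, so $\Id\in\mathfrak t$.

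We have written $\Id\in\Mat_n(k)$ as a rational linear combination of commuting elements of $\mathcal E$. By Lemma \ref{lem:idempotents} these lift to commuting idempotents of $\mathfrak g$. The same combination of the lifts is an element $x\in\mathfrak g$ that is diagonalisable, has rational eigenvalues, and is congruent to $\Id$ modulo $\mm$. Since $\Q$ injects into $k$, we conclude that $x=\Id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homotheties}(1)]
By Proposition \ref{prop:large} there is $\ell_0=\ell_0(g,d,c)$ such that $s_\ell(c)=0$ whenever $\ell>\ell_0$ and $\delta_\ell(A)=0$. For the other primes, Proposition \ref{prop:ladic} provides the homothety $\exp(\ell^j)\in H$. It gives
\[
s_\ell(c)\log\ell\leq C\bigl(\log\ell+\delta_\ell(A)\bigr)+v_\ell(c)\log\ell.
\]
If $\delta_\ell(A)\neq0$, then $\log\ell\leq2d'\delta_\ell(A)$. Sum over $\ell$ and use Lemma \ref{lem:delta}.
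\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:homotheties}(2)]
Let $K=\Q$ and $c_1=\#\GL_n(\Z/15\Z)$. The $c_1$-th power of any inertia element at a prime other than $\ell$ acts unipotently on $T$. We have $d'\leq c_1$, and we take $c_0=(nc_1^2)!$. Note that $s_\ell(c)$ does not change under isogeny. By Lemma \ref{lem:delta} it is enough to prove that
\[
\delta_\ell(A)\leq C\,s_\ell(c)\log\ell\quad\text{for all }\ell.
\]

\emph{Case $s_\ell(c)=0$.} There is a homothety $\lambda\in H$ with $\lambda^c\not\equiv1\pmod\ell$. In particular $\ell-1>nc_1^2$, so Proposition \ref{prop:tame} applies, with $a$ a generator of $\F_\ell^\times$. Let $W\subseteq B[\ell]$ and $s$ be as in that proposition.

The character $(\det W)^{c_1}$ is unramified at the finite primes other than $\ell$, so it equals $\chi^j$ modulo $\ell$ for some $j$. Evaluating at $\gamma$ and at $\lambda$ gives
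\[
c_1s\equiv jd'\pmod{\ell-1},\qquad\lambda^{c_1\dim W}\equiv\lambda^{2j}\pmod\ell.
\]
Hence $\lambda^{c_1(d'\dim W-2s)}\equiv1\pmod\ell$. If this exponent were non-zero it would divide $c$, which is impossible. So $h(B/W)=h(B)$. Every isogeny of $\ell$-power degree is a composite of isogenies of this kind, and therefore $\delta_\ell(A)=0$.

\emph{Case $s_\ell(c)\geq1$.} Suppose that no $C$ works. Choose a sequence of counterexamples, let $t_i$ be the corresponding values of $s_\ell(c)$, and use the notation of \S\ref{sec:limit}.

Let $\Lambda\subseteq T$ be a stable lattice with elementary divisors $\ell^{a_1}\mid\dots\mid\ell^{a_n}$. The stable lattices $\Lambda+\ell^{a_j}T$ form a chain from $T$ to $\Lambda$. Each step has the form $T'\supseteq W'+\ell^bT'$, with $W'$ a direct summand of $T'$. After replacing $A_i$ with an isogenous variety we may therefore assume that there are stable lattices $\Lambda_i=W_i+\ell_i^{b_i}T_i$ with $|\eta(\Lambda_i)|/t_i\to\infty$.

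Since $|\eta(\Lambda_i)|\leq gb_i$, we have $b_i/t_i\to\infty$. The proof of Lemma \ref{lem:slope} gives $\eta(\Lambda_i)=\frac12b_i\tr(2\theta_1-\Id\mid W\otimes k)+O(t_i)$, so
\begin{equation}\label{eq:unbalanced}
\tr(2\theta_1-\Id\mid W\otimes k)\neq0.
\end{equation}
By the choice of $t_i$ and Lemma \ref{lem:lattice}(2) we have $\Id\in\mathfrak g$; for $\ell_i=2$ this uses that $c$ is even. So $2\theta_1-\Id$ is an element of $\mathfrak g$ of trace zero.

Drop the index $i$ from $\ell$, $b$, $T$ and $\LL$. Let $\psi$ be the determinant of the Galois action on $W_i/\ell^bW_i$, reduced modulo $\ell^{\lfloor b/n\rfloor}$. If an element acts unipotently on $T$, its characteristic polynomial on $W_i/\ell^bW_i$ divides $(X-1)^n$. The roots $\xi$ of a monic lift then satisfy $v(\xi-1)\geq b/n$, so the element lies in the kernel of $\psi$. Hence $\psi^{c_1}$ is unramified at the finite primes other than $\ell$, and it factors through $\chi$.

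Let $x\in\LL$ have trace zero, and let $\tau\in G_\Q$ act as $\exp x$. Then $\chi(\tau)^g=\det\exp x=1$, so $\psi(\tau)^{gc_1}=1$. In a basis adapted to $W_i$ the matrix $x$ is block triangular modulo $\ell^{b-O(1)}$, by Lemma \ref{lem:lattice}(3). It follows that the trace of its $W_i$-block has valuation at least $b/n-O(1)$.

The same bound holds for the trace-zero elements of $\LL_\OO$, by linearity. So every trace-zero element of $\mathfrak g$ has trace zero on $W\otimes k$. This contradicts \eqref{eq:unbalanced}.
\end{proof}

\section{The adelic failure}\label{sec:adelic}

The $\ell$-power division points of $\alpha$ may be entangled with torsion of order prime to $\ell$. This is the adelic failure of \cite{LT1}. As in \cite[\S7]{LT1}, we control it by showing that a bounded power of a Galois element acts almost trivially by conjugation. Working with a Sylow subgroup removes the need to classify the possible images.

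\begin{prop}\label{prop:cohomology}
There is a positive integer $c_2$, depending only on $g$, such that $c_2S_{n!}(A)^2$ kills $H^1(H_\infty,\mathcal M)$ for every finite Galois subquotient $\mathcal M$ of a power of $A_\tors$.
\end{prop}
\begin{proof}
We may assume that $\mathcal M$ is an $\ell$-group. Let $J\subseteq\prod_{p\neq\ell}\GL_n(\Z_p)$ be the kernel of $H_\infty\to H$. Inflation and restriction give an exact sequence
\[
0\to H^1(H,\mathcal M)\to H^1(H_\infty,\mathcal M)\to\Hom(J,\mathcal M)^{H_\infty}.
\]
Choose a homothety $\lambda\in H$ with $v_\ell(\lambda^{n!}-1)=s_\ell(n!)$. It is central in $H$ and acts on $\mathcal M$ as a scalar. So $\lambda-1$ kills the first term, by Sah's lemma.

By Jordan's theorem there is $c_2$ such that, in any finite subgroup of $\GL_n$ over a field of characteristic $0$, the $c_2$-th powers generate an abelian group. Let $P$ be a Sylow pro-$\ell$ subgroup of $J$. By the Frattini argument, $\lambda$ has a lift $\tilde\lambda\in H_\infty$ that normalises $P$.

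For $p\neq\ell$, the image of $P$ in $\GL_n(\Z_p)$ is finite. Its $c_2$-th powers generate an abelian group $P_p$ normalised by $\tilde\lambda$. The element $\tilde\lambda$ permutes the at most $n$ characters of $P_p$ occurring in $T_pA$, so $\tilde\lambda^{n!}$ centralises $P_p$. As this holds for every $p$, the element $\tilde\lambda^{n!}$ commutes with $x^{c_2}$ for all $x\in P$.

If $\psi:J\to\mathcal M$ is an equivariant homomorphism, it follows that $c_2(\lambda^{n!}-1)$ kills $\psi(P)$. Since $\psi(P)=\psi(J)$, it kills $\psi$. Finally, $v_\ell(\lambda-1)\leq s_\ell(n!)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $e=c_2S_{n!}(A)^2$. Theorem \ref{thm:homotheties}(1) bounds $e$, and Proposition \ref{prop:cohomology} gives (1).

For (2), suppose that $Ny\in A(K)$. Then $\tau\mapsto\tau y-y$ is a cocycle of $H_\infty$ with values in $A[N]$. Its multiple by $e$ is a coboundary, so $ey\in A(K)+A[N]$.

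For (3), identify $\Gal(K_{\infty,N}/K_\infty)$ with a Galois-stable subgroup $W_N\subseteq A^r[N]$. Put $B=A^r/W_N$, and let $\varphi:B\to A^r$ be the isogeny induced by multiplication by $N$. It has the required degree. The class of $\alpha$ under
\[
A^r(K)/\varphi(B(K))\hookrightarrow H^1(G_K,A^r[N]/W_N)
\]
vanishes on $G_{K_\infty}$. It therefore comes from $H^1(H_\infty,A^r[N]/W_N)$, and $e$ kills it.
\end{proof}

\begin{rem}\label{rem:converse}
Conversely, suppose that multiplication by $N$ on $A^r$ factors as $\varphi\circ\pi$ with $\varphi:B\to A^r$ a $K$-isogeny, and that $\alpha\in\varphi(B(K))+A^r(K)_\tors$. If $Ny=\alpha$, then $\pi(y)\in B(K_\infty)$. So $W_N\subseteq\ker\pi$, and $\deg\varphi$ divides $N^{2gr}/[K_{\infty,N}:K_\infty]$.
\end{rem}

\begin{rem}\label{rem:torsion}
The group $H_\infty$ surjects onto $\hat\Z$, through the cyclotomic character. Hence $H^1(H_\infty,A(K)_\tors)=\Hom(H_\infty,A(K)_\tors)$ has the same exponent as $A(K)_\tors$. Any integer $e$ as in Theorem \ref{thm:main}(1) must therefore kill the rational torsion.
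\end{rem}

\begin{rem}
The isogeny estimates of Masser--W\"ustholz and Gaudron--R\'emond \cite{GR} give $\delta(A)\leq C\log\max(2,h(A))$ with $C=C(g,d)$. So Theorem \ref{thm:main} contains a bound for $e$ that is polynomial in $h(A)$.
\end{rem}

\section{Uniform bounds for the adelic Kummer representation}\label{sec:uniform}

Let $TA=\prod_\ell T_\ell A$, and let $W_\infty\subseteq(TA)^r$ be the image of the Kummer representation of $G_{K_\infty}$ attached to $\alpha$. It is the product of its components $W_{\ell^\infty}$, and each of these is a $\Z_\ell[H_{\ell^\infty}]$-module.

\subsection{From divisibility to the Kummer image}
By Faltings \cite{Fal}, the algebra $\Q_\ell[H]$ is semisimple and $\End_H(T)=\End_K(A)\otimes\Z_\ell$.

\begin{defi}
Let $\Delta_\ell(A)$ be the power of $\ell$ that generates the discriminant of the order $\Z_\ell[H]$, for the trace form of its regular representation.
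\end{defi}

The next proposition is a quantitative form of the argument of Ribet \cite{Rib}; compare \cite{LT2,Tro}.

\begin{prop}\label{prop:kummer}
Let $e$ be as in Theorem \ref{thm:main}. If $\alpha$ is strongly indivisible, then $W_{\ell^\infty}\supseteq e\,\Delta_\ell(A)^4\,T^r$ for every $\ell$.
\end{prop}
\begin{proof}
Write $\Delta_\ell(A)=\ell^a$ and $W=W_{\ell^\infty}$. Let $\mathcal R$ be a maximal order containing $\Z_\ell[H]$, so that $\ell^a\mathcal R\subseteq\Z_\ell[H]$. Put $T'=\mathcal RT$ and $W'=\mathcal RW$. Then $\ell^aT'\subseteq T$ and $\ell^aW'\subseteq W$.

Suppose that $W'$ does not contain $\ell^jT'^r$. The order $\mathcal R$ is a product of matrix rings over possibly non-commutative discrete valuation rings \cite[\S17]{Rei}. By the theory of invariant factors, $T'^r$ is a direct sum of indecomposable lattices $P$ such that $W'$ is the sum of the $W'\cap P$. The submodules of each $P$ form a chain, so for some $P$ the module $W'\cap P$ is strictly contained in $\ell^jP$.

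This $P$ is isomorphic to a direct summand of $T'$. Projecting onto it gives an equivariant map $f:T'^r\to T'$, not divisible by $\ell$, with $f(W')\subseteq\ell^{j'}T'$. Here we take $j'=j$ if $a>0$. If $a=0$, then $\mathcal R/\ell\mathcal R$ is semisimple and we can take $j'=j+1$.

The map $\ell^af$ lies in $\End_K(A)^r\otimes\Z_\ell$ and sends $W$ into $\ell^{j'}T$. Choose $(u_1,\dots,u_r)\in\End_K(A)^r$ congruent to it modulo $\ell^{j'}$. Then $\beta=\sum u_i\alpha_i$ is divisible by $\ell^{j'}$ in $A(K_\infty)$. By Theorem \ref{thm:main}(2), $e\beta$ is divisible by $\ell^{j'}$ in $A(K)/A(K)_\tors$. Strong indivisibility implies that $\ell^{j'}$ divides every $eu_i$.

Hence $e\ell^af(T^r)\subseteq\ell^{j'}T$, and so $e\ell^{2a}f(T'^r)\subseteq\ell^{j'}T'$. This forces $j'\leq2a+v_\ell(e)$. In both cases $j<3a+v_\ell(e)$. We conclude that $W'\supseteq e\ell^{3a}T'^r$, and so $W\supseteq e\ell^{4a}T^r$.
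\end{proof}

It remains to bound $\delta(A)$ and the $\Delta_\ell(A)$.

\subsection{Consequences of the Bombieri--Lang conjecture}
From now on we assume the weak Bombieri--Lang conjecture. Let $\mathcal A_m(p)$ be the moduli space, over $\Q(\zeta_p)$, of principally polarised abelian varieties of dimension $m$ with symplectic level $p$ structure. Brunebarbe \cite[Theorem 1.4]{Bru} proved that all its positive-dimensional subvarieties are of general type when $p>12m$. By Abramovich--Voloch \cite[Theorem 1.7]{AV} and Abramovich \cite{Abr}, the conjecture then implies that
\begin{equation}\label{eq:BL}
\#\mathcal A_m(p)(F)\ \text{ is bounded in terms of $m$, $p$ and $[F:\Q]$}
\end{equation}
for number fields $F\supseteq\Q(\zeta_p)$. The deduction is written out for $m=2$ in \cite[Lemma 2.2]{Tur}, and it is the same for every $m$.

We feed \eqref{eq:BL} into the classical argument of Tate \cite{Tate66} and Zarhin \cite{Zar}. The \emph{norm} of a homomorphism between principally polarised abelian varieties is its operator norm on the complex Lie algebras, for the metrics given by the polarisations.

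\begin{prop}\label{prop:coleman}
Let $Z$ be a principally polarised abelian variety over $K$. Then $\End_K(Z)\otimes\Q$ is spanned by endomorphisms whose norm is bounded in terms of $\dim Z$ and $d$.
\end{prop}
\begin{proof}
Let $Y=Z^4$ with the product polarisation, and put $\Lambda_0=T_5Y$. Let $\Gamma$ be the group of $\gamma\in\End_K(Y)[1/5]$ with $\gamma^\dagger\gamma=1$, where $\dagger$ is the Rosati involution. Call a lattice in $V_5Y$ \emph{admissible} if it is Galois-stable and self-dual.

An admissible lattice $\Lambda$ defines a principally polarised variety $Y_\Lambda$ over $K$. Fix a prime $p>12\dim Y$ and a level $p$ structure on $Y$ over $F=K(Z[p])$. Transporting it to $Y_\Lambda$ gives a point of $\mathcal A_{\dim Y}(p)(F)$. If two lattices give the same point, the corresponding isomorphism is unique, so it descends to $K$ and defines an element of $\Gamma$. By \eqref{eq:BL}, the group $\Gamma$ has at most $U$ orbits on admissible lattices, where $U$ depends only on $\dim Z$ and $d$.

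Join two admissible lattices $\Lambda,\Lambda'$ by an edge if $5\Lambda\subseteq\Lambda'$. This relation is symmetric, by duality. Let $\Gamma_0\subseteq\Gamma$ be the stabiliser of the connected component of $\Lambda_0$. It has at most $U$ orbits on that component. So every vertex of the component is within distance $U-1$ of $\Gamma_0\Lambda_0$, and $\Gamma_0$ is generated by elements $\gamma$ that move $\Lambda_0$ by less than $2U$.

For such $\gamma$, the element $5^{2U}\gamma$ is an endomorphism of norm $5^{2U}$. The algebra $\mathcal D=\Q[\Gamma_0]$ is spanned by words of length at most $\dim\mathcal D$ in these generators, so it is spanned by endomorphisms of bounded norm. It suffices to prove that $\mathcal D=\End_K(Y)\otimes\Q$.

Let $W\subseteq V_5Y$ be a Galois-stable Lagrangian subspace. The lattices $\Lambda_j=5^{-j}(W\cap\Lambda_0)+5^j\Lambda_0$ are admissible and form a path. For some $j_0$ and infinitely many $j$ we have $\Lambda_j=\gamma_j\Lambda_{j_0}$ with $\gamma_j\in\Gamma_0$. A limit point of the $5^j\gamma_j$ is an element of $\mathcal D\otimes\Q_5$ with image $W$. So the commutant $\mathcal D'$ of $\mathcal D$ in $\End(V_5Y)$ preserves $W$.

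The group $\Gamma_0$ contains the signed permutation matrices. So the elements of $\mathcal D'$ have the form $x\otimes1$ on $V_5Y=V_5Z\otimes\Q_5^4$. Since $-1$ is a square in $\Q_5$, the quadratic space $\Q_5^4$ has a hyperbolic basis $e_1,e_2,f_1,f_2$. For $u\in\End_K(Z)$, the subspace
\[
\{\,y\otimes e_1+z\otimes e_2+uz\otimes f_1-u^\dagger y\otimes f_2\ :\ y,z\in V_5Z\,\}
\]
is a Galois-stable Lagrangian. As $x\otimes1$ preserves it, $x$ commutes with $u$. Thus $\mathcal D'$ commutes with $\End_K(Y)$. The algebra $\mathcal D$ is stable under $\dagger$, hence semisimple, and the double centraliser theorem completes the proof.
\end{proof}

Proposition \ref{prop:coleman} is a form of Coleman's conjecture on endomorphism rings. R\'emond \cite{Rem} showed that this conjecture implies uniform bounds for isogenies and torsion. The two consequences that we need have short direct proofs.

\begin{cor}\label{cor:bounded}
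The numbers $\delta(A)$ and $\Delta_\ell(A)$ are bounded in terms of $g$ and $d$.
\end{cor}
\begin{proof}
For an abelian variety $B/K$, the variety $Z_B=(B\times B^\vee)^4$ has a principal polarisation over $K$ by \cite{Zar}. Its height is $8h(B)$, by \cite{Ray85}.

Let $B$ be $K$-isogenous to $A$. Proposition \ref{prop:coleman} for $Z_A\times Z_B$ gives a basis of $\Hom_K(Z_A,Z_B)\otimes\Q$ consisting of homomorphisms of bounded norm. The degree is a non-zero polynomial of degree $16g$ on this space. So some combination with coefficients in $\{0,\dots,16g\}$ is an isogeny, and its degree is bounded. This bounds $|h(A)-h(B)|$.

Now put $\mathcal R=\Z_\ell[H]$. As a left module, $\mathcal R\otimes\Q$ is a direct summand of $\End(V_\ell A)\cong(V_\ell A)^n$. Hence there is a variety $B$, $K$-isogenous to $A^n$, such that $\mathcal R$ is a direct summand of the Galois module $T_\ell Z_B$. Let $\varepsilon$ be the corresponding idempotent of $\mathcal S=\End_K(Z_B)\otimes\Z_\ell$.

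The ring $\varepsilon\mathcal S\varepsilon\cong\mathcal R^{\mathrm{op}}$ is an orthogonal direct summand of $\mathcal S$ for the form $\tr(xy\mid T_\ell Z_B)$, and this form restricts to its regular trace form. So $\Delta_\ell(A)$ divides the discriminant of the trace form on $\End_K(Z_B)$. That discriminant is a non-zero integer, and it is bounded by Proposition \ref{prop:coleman}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
By Corollary \ref{cor:bounded} and Theorem \ref{thm:main}, there is an integer $C_1=C_1(g,d)$ that exceeds $e$ and every $\Delta_\ell(A)$. Put $C_2=(C_1!)^5$. Proposition \ref{prop:kummer} gives
\[
W_\infty\supseteq C_2\,(TA)^r,
\]
so the index of $W_\infty$ divides $C_2^{2gr}$. The image of $W_\infty$ in $A^r[N]$ is $\Gal(K_{\infty,N}/K_\infty)$, and this group embeds in $\Gal(K_{M,N}/K_M)$. The theorem follows with $C=C_2^{2g}$.
\end{proof}

\end{document}
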